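# Hyperfine Level Populations and Spin Dynamics in Gd₂Mo₂O₇ and Gd₂Sn₂O₇ from Equilibrium Bounds and a Four-Level Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gd₂Mo₂O₇, a ¹⁵⁵Gd hyperfine temperature of 47(8) mK, measured at 27 mK, has been taken as evidence for persistent spin fluctuations of undetermined rate. We bound the hyperfine populations for an arbitrary electronic system in thermal equilibrium. The bound is optimal to second order in the hyperfine coupling, and its extreme cases are static fields. At 27 mK it confines the hyperfine temperature to 26.8–27.2 mK, so no equilibrium spin liquid can produce the anomaly. A sum rule also excludes relaxation effects on the line shape of an ideal powder absorber. For a field driven out of equilibrium, we treat all four nuclear levels. The anomaly then requires 33(13) field reversals per nuclear relaxation time, about a hundred times the two-level estimate. Each reversal of the moments releases about 0.13 μJ per gram, so the rate can be obtained without knowing the relaxation time.

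## I. Introduction

The pyrochlores R₂T₂O₇ are standard examples of geometrical frustration, and many of them appear to retain spin dynamics at the lowest accessible temperatures [1]. Most of the evidence comes from muon spin relaxation (μSR). In the Gd compounds, a second argument uses the populations of the ¹⁵⁵Gd ground state sublevels. These can be read from Mössbauer intensities and expressed as a hyperfine temperature $T_{hf}$.

This argument was introduced by Bertin et al. [2], who found $T_{hf}=90(30)$ mK in Gd₂Sn₂O₇. They solved the problem of a spin 1/2 with relaxation time $T_1$ in a field reversing at rate $1/\tau$. Its polarisation is reduced by the factor $1/(1+2T_1/\tau)$, and they concluded that $T_1\sim\tau$.

Hodges et al. [3] then found $T_{hf}=47(8)$ mK at 27 mK in the metallic ferromagnet Gd₂Mo₂O₇. They inferred spin liquid behaviour, again with $T_1\sim\tau$. Because $T_1$ was unknown, they could only place the rate below $1.2\times10^8$ s⁻¹. Later work established collinear order in this compound, with fluctuations visible by μSR [4]. The two-level model was reviewed and applied further in Ref. [5], and we know of no more complete treatment.

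Two questions remain. The first is whether the fluctuations of a magnet in equilibrium can warm the nuclei at all. The state of a coupled probe is not exactly its Boltzmann state. The difference is known at second order for bosonic baths [6], but a frustrated magnet calls for a bound which holds for any bath and controls the higher orders. The second question is whether a spin 1/2 can represent ¹⁵⁵Gd. Its splitting is mainly quadrupolar, and a reversal of the field leaves that splitting unchanged.

We present a theoretical study of both questions, using published data only. Section II describes the model. Section III contains the derivations and their application to Gd₂Mo₂O₇, and section IV concerns Gd₂Sn₂O₇. The conclusions and their limits are collected in section V.

## II. Model and background hyperfine properties.

We set $\hbar=k_B=1$ and $\beta=1/T$. The Hamiltonian of one nucleus ($I=3/2$) and its surroundings is

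$$H=H_e+H_Q+V,\qquad H_Q=-\tfrac12\Delta\,\Gamma,\qquad V=\sum_\alpha I_\alpha h_\alpha . \tag{1}$$

The axes $\alpha=x,y,z$ are those of the static electric field gradient, and

$$\Gamma=\cos\phi\,(I_z^2-\tfrac54)+\sin\phi\,(I_x^2-I_y^2)/\sqrt3,\qquad \tan\phi=\eta/\sqrt3 .$$

Since $\Gamma^2=1$, the projectors on the lower and upper doublets are $P_\pm=(1\pm\Gamma)/2$.

The term $H_e$ describes everything else: Gd and Mo moments, conduction electrons, phonons, disorder and other nuclei. It is an arbitrary Hermitian operator on a space of finite dimension, and no bound below depends on this dimension. The Hermitian operators $h_\alpha$ need not commute with $H_e$ or with one another. We assume only that

$$\sum_\alpha h_\alpha^2\le h^2 . \tag{2}$$

For Gd₂Mo₂O₇, Ref. [3] gives $\Delta=17.08$ mK (5.1 mm/s), $\eta\le0.4$ and a saturated field of 19.8 T. We adopt a nuclear $g$-factor of magnitude 0.172 [7], so the nuclear Zeeman spacing is $b=1.246$ mK. For coupling to a quantum spin $S=7/2$, we have $h=b\sqrt{(S+1)/S}=1.413$ mK.

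Let $q_z=\cos\phi$ and $q_{x,y}=\cos(\phi\mp2\pi/3)$. Their extreme values obey $q_{\min}\le-1/2$ and $q_{\max}\ge1/2$. In the eigenbasis of $I_\alpha$, the space splits into the blocks $\{3/2,-1/2\}$ and $\{-3/2,1/2\}$. With suitable phases, $I_\alpha=\pm(\frac12+\sigma_z)$ and $\Gamma=q_\alpha\sigma_z+\sqrt{1-q_\alpha^2}\,\sigma_x$ in these blocks. Hence

$${\rm Tr}\,(P_\pm I_\alpha)^2=2(\tfrac12\pm q_\alpha)^2,\qquad {\rm Tr}\,P_+I_\alpha P_-I_\alpha=2(1-q_\alpha^2). \tag{3}$$

Traces with a single factor $I_\alpha$, or with two different components, vanish because $\Gamma$ is invariant under rotations by $\pi$ about the axes.

We need two standard estimates. Let $\rho$ and $\rho_0$ be the Gibbs states of $H$ and $H_0=H_e+H_Q$, with partition functions $Z$ and $Z_0$. The inequality

$$\Big\|\sum A_\alpha B_\alpha\Big\|^2\le\Big\|\sum A_\alpha A_\alpha^\dagger\Big\|\,\Big\|\sum B_\alpha^\dagger B_\alpha\Big\|$$

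gives $\|V\|\le v=\sqrt{15}\,h/2$. We write $\epsilon=\beta v$, $x=\beta\Delta$ and $a_0=\tanh(x/2)$.

First, expand ${\rm Tr}(Oe^{-\beta H})$ in its Dyson series in $V$. By Hölder's inequality for traces,

$$|\text{term of order }n|\le\|O\|\,Z_0\,\epsilon^n/n!\,. \tag{4}$$

Second, the two relative entropies between $\rho$ and $\rho_0$ add up to $\beta\,{\rm Tr}(\rho_0-\rho)V\le\epsilon\|\rho-\rho_0\|_1$. Pinsker's inequality bounds each from below by $\frac12\|\rho-\rho_0\|_1^2$, so

$$\|\rho-\rho_0\|_1\le\epsilon . \tag{5}$$

## III. Gd₂Mo₂O₇

### A. Hyperfine populations in thermal equilibrium.

Let $p_\pm={\rm Tr}\,\rho P_\pm$ and $\ell=\ln(p_+/p_-)=\Delta/T_{hf}$. We show that if $\sinh x\le1$ (here, $T\ge19.4$ mK), then **for every $H_e$ and every coupling obeying (2)**,

$$(\beta h)^2\kappa(q_{\min})-R\;\le\;\ell-x\;\le\;(\beta h)^2\kappa(q_{\max})+R, \tag{6}$$

where

$$\kappa(q)=q-2(1-q^2)\frac{\sinh x-x}{x^2},\qquad R=(2+2\cosh x)\big(e^\epsilon-1-\epsilon-\tfrac12\epsilon^2\big).$$

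Write ${\rm Tr}(P_\pm e^{-\beta H})=Z^0_\pm(1+u_\pm)$, with $Z^0_\pm=2e^{\pm x/2}\,{\rm Tr}\,e^{-\beta H_e}$. The first order term of $u_\pm$ vanishes because ${\rm Tr}\,P_\pm I_\alpha=0$. In an eigenbasis of $H_0$, Jensen's inequality gives $\langle n|e^{-\beta H}|n\rangle\ge e^{-\beta E_n^0}(1-\beta V_{nn})$. Summing over the range of $P_\pm$ shows that $u_\pm\ge0$. The mean value theorem then gives

$$\ell-x=\vartheta\,(u_+-u_-),\qquad 0<\vartheta\le1 . \tag{7}$$

At second order, the surroundings enter only through

$$G_\alpha(t)=\frac{{\rm Tr}\,\big(e^{-(1-t)\beta H_e}h_\alpha e^{-t\beta H_e}h_\alpha\big)}{{\rm Tr}\,e^{-\beta H_e}},\qquad 0\le t\le1 .$$

Each $G_\alpha$ is a sum of exponentials with non-negative weights and obeys $G_\alpha(t)=G_\alpha(1-t)$. By convexity, $0\le G_\alpha(t)\le G_\alpha(0)$, so $\sum_\alpha G_\alpha(t)\le h^2$.

From (3), the second order term of $u_\pm$ is

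$$\beta^2\sum_\alpha\int_0^1(1-t)\,G_\alpha(t)\big[(\tfrac12\pm q_\alpha)^2+(1-q_\alpha^2)e^{\mp xt}\big]dt .$$

We subtract the two terms, use the symmetry of $G_\alpha$, and bound all higher orders with (4). This gives

$$\Big|u_+-u_--\beta^2\sum_\alpha\int_0^1G_\alpha(t)\,k(q_\alpha,t)\,dt\Big|\le R, \tag{8}$$

with $k(q,t)=q-2(1-q^2)(1-t)\sinh xt$.

Now $(1-t)\sinh xt\le t(1-t)\sinh x\le1/4$. So $k$ is non-decreasing in $q$ on $[-1,1]$, and $k(q_{\min},t)<0<k(q_{\max},t)$ for all $t$. It follows that

$$h^2k(q_{\min},t)\le\sum_\alpha G_\alpha(t)\,k(q_\alpha,t)\le h^2k(q_{\max},t).$$

Integration over $t$ gives the bounds in (6) for $u_+-u_-$. The lower bound is negative and the upper bound positive, so by (7) they also hold for $\ell-x$. This completes the derivation.

A constant field of size $h$ along the axis $\alpha$ has $G_\alpha\equiv h^2$. Both coefficients in (6) are therefore attained and cannot be improved. At this order, **the highest hyperfine temperature is produced by a frozen field**.

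At 27 mK, $x=0.6326$, $(\beta h)^2=0.00274$ and $R=0.00078$. For $\eta\le0.4$, we have $q_{\min}\ge-0.682$, $\kappa(q_{\min})\ge-0.80$ and $\kappa(q_{\max})\le1$. Thus $-0.0030<\ell-x<0.0036$, or

$$26.8\ {\rm mK}<T_{hf}<27.2\ {\rm mK}. \tag{9}$$

The experimental fit uses a Gibbs state in a static field. By (6), its temperature parameter agrees with our definition of $T_{hf}$ to about 0.1 mK. The reported value means $\ell-x=-0.27$, ninety times the allowed deviation. Even if $h$ were three times larger, for instance through opposing core and conduction electron fields, (6) would give $T_{hf}<29$ mK.

### B. Sum rule for the ¹⁵⁵Gd Mössbauer spectrum.

Fluctuations could conceivably move intensity between the two lines and so imitate a change of populations. We exclude this for a thin, randomly oriented powder with an isotropic recoil-free fraction. Moment sum rules have a long history in Mössbauer spectroscopy [8]. The one used here is chosen so that $H_e$ cancels and unobserved wings cannot affect the conclusion.

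Energies are measured from the isomer shift, taken to be that found at higher temperature. The excited state ($I'=5/2$) has the Hamiltonian $H'=H_e+H'_Q+r\sum I'_\alpha h_\alpha$. We adopt $r=1.23$ for the ratio of $g$-factors and $\varrho=0.09$ for the ratio of quadrupole moments [7].

Stack the three dipole transition operators into one operator $W$, normalised by $W^\dagger W=1$. Before convolution with the natural line profile, the spectrum has weight $\rho_{nn}|\langle n'|W|n\rangle|^2$ at $\omega=E'_{n'}-E_n$, summed over the three components. The Clebsch–Gordan weights are $(10,4,1)/15$ from $m=3/2$ and $(6,6,3)/15$ from $m=1/2$. With the Wigner–Eckart theorem they give

$$W^\dagger I'_\alpha W=\tfrac75I_\alpha,\qquad W^\dagger I_\alpha'^2W=\tfrac{35}{12}+\tfrac{28}{15}(I_\alpha^2-\tfrac54).$$

Hence $W^\dagger H'_QW=0.56\varrho H_Q$. Without a magnetic field, the two lines are centred at $\pm\Delta_*/2$, where $\Delta_*=(1-0.56\varrho)\Delta=16.22$ mK.

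Let $M$ be the spectral mean of $(\omega-\Delta_*/2)^2/\Delta_*^2$, the reduced second moment about the stronger line. Then $\Delta_*^2M={\rm Tr}\,\rho B^\dagger B$, where

$$B=H'W-WH-\tfrac12\Delta_*W=-\Delta_*WP_-+D,\qquad D=\sum_\alpha d_\alpha h_\alpha+D_Q .$$

Here $d_\alpha=rI'_\alpha W-WI_\alpha$ and $D_Q=(1-WW^\dagger)H'_QW$. Since $W^\dagger D=(7r/5-1)V$, we obtain the exact relation

$$M=p_-+\frac{7r/5-1}{\Delta_*}X+\frac{Y}{\Delta_*^2},\qquad X=-{\rm Tr}\,\rho\{P_-,V\},\quad Y={\rm Tr}\,\rho D^\dagger D. \tag{10}$$

The Dyson series of $X$ has no term of order zero. Its first order term is

$$2\beta\frac{Z^0_-}{Z}\sum_\alpha\int_0^1G_\alpha(t)\big[(\tfrac12-q_\alpha)^2+(1-q_\alpha^2)e^{xt}\big]dt\ \ge0 .$$

The bracket is at most $(\frac54-q_{\min})e^{xt}$. Also $Z\ge Z_0$, and $(Z^0_-/Z_0)(e^x-1)/x=a_0/x\le1/2$. With (4),

$$-R'\le X\le(\tfrac54-q_{\min})\beta h^2+R',\qquad R'=2v(e^\epsilon-1-\epsilon). \tag{11}$$

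For $Y$, we note that $d_\alpha^\dagger d_\alpha=c_1+c_2(I_\alpha^2-\frac54)$, with

$$c_1=\tfrac{35}{12}r^2-\tfrac72r+\tfrac54=1.358,\qquad c_2=\tfrac{28}{15}r^2-\tfrac{14}5r+1=0.380 .$$

In the state $\rho_0$, all cross terms vanish by the $\pi$ rotations. Equation (5) and $0\le D^\dagger D\le\|D\|^2$ then give

$$\Big|Y-\sum_\alpha G_\alpha(0)(c_1+c_2a_0q_\alpha)-{\rm Tr}\,\rho_0D_Q^\dagger D_Q\Big|\le\tfrac12\epsilon\|D\|^2 . \tag{12}$$

Here $\|D\|\le\sqrt{3c_1}\,h+\|D_Q\|$ and $\|D_Q\|\le\|H'_Q\|\le0.53\varrho\Delta$. The last bound holds because the three doublet energies of $H'_Q$ sum to zero and their squares sum to $0.42\varrho^2\Delta^2$.

At 27 mK, these estimates give $p_-\le0.3477$, $X\le0.173$ mK and $Y\le4.30$ mK². **For any equilibrium dynamics**, therefore,

$$M<0.372 . \tag{13}$$

The fitted spectrum is that of a static field $b$ at a temperature $T_f$. For $T_f\ge30$ mK, the same inequalities with $h=b$ give

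$$p_-\ge(1+e^{\Delta/T_f})^{-1}-0.0006,\qquad X\ge-0.017\ {\rm mK},\qquad Y\ge1.49\ {\rm mK}^2 .$$

So $M\ge(1+e^{\Delta/T_f})^{-1}+0.004$. This is 0.414 at 47 mK and 0.396 at 39 mK, and it contradicts (13) for all $T_f\ge32$ mK.

Finally, restricting a spectrum to a window $|\omega-\Delta_*/2|\le\Omega$ and normalising it again can only lower $M$. Intensity lost outside a window containing the fitted lines thus cannot remove the contradiction.

### C. Hyperfine populations in a randomly driven field.

We now extend the model of Ref. [2] to the four actual levels. The field $\mathbf b(s)$ is classical, of modulus $b$. The state $s$ follows a finite reversible Markov chain, with generator $\mathcal Q$ and stationary law $\pi$, and the chain is not influenced by the nucleus. With $H(s)=H_Q+\mathbf I\cdot\mathbf b(s)$ and its Gibbs state $\rho_\beta(s)$, the nuclear state obeys

$$\dot\rho=-i[H,\rho]-\gamma(\rho-\rho_\beta),\qquad\gamma=1/T_1 .$$

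Such a field jumps at the same rate whether it gives energy to the nucleus or takes energy from it. It is a source of work, which is why it escapes (6).

Write the steady state, conditioned on $s$, as $(1+\delta(s))/4$, and define $\delta_\beta$ likewise from $\rho_\beta$. With $L=[H(s),\cdot\,]$,

$$(\gamma-\mathcal Q+iL)\,\delta=\gamma\delta_\beta . \tag{14}$$

For Hermitian operators we use the scalar product $(A,B)=\frac14\sum_s\pi(s){\rm Tr}\,A(s)B(s)$, with norm $\|\cdot\|_2$. We also use the Dirichlet form $\mathcal E(A,B)=-(A,\mathcal QB)$, and write $\mathcal E(A)=\mathcal E(A,A)\ge0$. The operator $iL$ is antisymmetric, so (14) gives $\|\delta\|_2^2\le(\delta,\delta_\beta)$. Hence

$$\|\delta-\tfrac12\delta_\beta\|_2\le\tfrac12\|\delta_\beta\|_2,\qquad\|\delta\|_2\le\|\delta_\beta\|_2 . \tag{15}$$

Let $g(s)$ equal $+1$ on the two lower levels of $H(s)$ and $-1$ on the two upper ones. The two pairs lie on either side of a fixed gap $\Delta_g=\Delta-3b$. The population difference between them is $a=(g,\delta)$. We write $\delta_\beta=a_\beta g+m$, with $(g,m)=0$.

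To obtain numerical values, denote the levels by $-\bar\Delta/2\pm e_1$ and $\bar\Delta/2\pm e_2$. The variational principle gives $\bar\Delta\ge\Delta$, and ${\rm Tr}\,H^2$ gives $\bar\Delta^2+2(e_1^2+e_2^2)=\Delta^2+5b^2$. For each $s$,

$$2\,{\rm artanh}\,a_\beta(s)=\beta\bar\Delta+\ln(\cosh\beta e_1/\cosh\beta e_2).$$

The part of $\delta_\beta(s)$ due to the splittings within the pairs has norm at most $(1+a_\beta(s))\sqrt5\,\beta b/2$. At 27 mK, it follows that

$$0.3049<a_\beta<0.3112,\qquad\|m\|_2<0.068,\qquad\|\delta_\beta\|_2<0.32 .$$

The same formula at 47 mK gives the measured value, $0.179<a<0.1825$.

**Field reversals.** Suppose $\mathbf b\to-\mathbf b$ at rate $\nu=1/\tau<\Delta_g$. Let $w$ be the probability that a sudden reversal takes the nucleus from one pair of levels to the other. We show that

$$\big|(1+2w\nu T_1)\,a-a_\beta\big|\le4w\nu T_1\,\|\delta_\beta\|_2\,\frac{\nu}{\Delta_g-\nu}. \tag{16}$$

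For $\nu\ll\Delta_g$, this gives

$$a=\frac{a_\beta}{1+2wT_1/\tau}. \tag{17}$$

The formula of Ref. [2] corresponds to $w=1$.

A prime now denotes the value at the reversed field. Time reversal $\Theta$ maps $g$ to $g'$. Since $\Theta^2=-1$, the matrix $\langle i|\Theta j\rangle$ is antisymmetric. (A related constraint for a spin 3/2 is used in Ref. [9].) On the two lower levels this matrix is therefore a multiple of a unitary matrix, and the same holds on the two upper levels. Taking traces shows that the two multiples have the same squared modulus, which is $1-w$. Thus

$$g'=cg+z,\qquad c=1-2w,\qquad\{g,z\}=0,\qquad z^2=1-c^2\le4w .$$

Equation (14) reads $(\gamma+\nu+iL)\delta-\nu\delta'=\gamma\delta_\beta$. Its scalar product with $g$ is

$$(\gamma+2w\nu)\,a-\gamma a_\beta=\nu\,(z,\delta_o), \tag{18}$$

where the index $o$ denotes the part anticommuting with $g$, and $\delta=\delta_d+\delta_o$. On such parts $|L|\ge\Delta_g$, so (14) also gives $\Delta_g\|\delta_o\|_2\le\nu\|(\delta')_o\|_2$.

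The operator $A=(\delta_d)'$ commutes with $g'$, and $(g-cg')^2=1-c^2$. Hence

$$\|A_o\|_2=\tfrac12\|[g-cg',A]\|_2\le\sqrt{1-c^2}\,\|\delta\|_2 .$$

Therefore $(\Delta_g-\nu)\|\delta_o\|_2\le\nu\sqrt{1-c^2}\,\|\delta\|_2$. Inserting this and (15) in (18) proves (16).

To evaluate $w$, we use $4w=\|g-g'\|_2^2$. First order perturbation theory gives $g-g'=-(4/\Delta)(P_+VP_-+P_-VP_+)+O(b^3/\Delta^3)$. With (3),

$$w=\frac4{\Delta^2}\sum_\alpha(1-q_\alpha^2)\,b_\alpha^2+O(b^4/\Delta^4). \tag{19}$$

For $\eta=0$, the leading term is $3(b/\Delta)^2\sin^2\theta$, where $\theta$ is the angle between the field and the local axis. The best fit of Ref. [3], $\theta\simeq55^\circ$, gives $w\simeq0.0107$. Only one reversal in about ninety changes the quadrupole level. Since $a_\beta/a\simeq1.70$, we find

$$T_1/\tau=33(13), \tag{20}$$

where the error is that due to $T_{hf}$. The two-level formula gives 0.35 from the same data.

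**Arbitrary jumps.** The need for many fluctuations per relaxation time is not peculiar to reversals. Let $1/\tau_c$ be the initial decay rate of $\langle\mathbf b(t)\cdot\mathbf b(0)\rangle/b^2$; for reversals, $\tau_c=\tau/2$. For any reversible chain with $a>0$, and with $\mu=T_1\mathcal E(g)$,

$$a\mu+\|m\|_2\sqrt\mu\ \ge\ a_\beta-a,\qquad\mu\le\frac{5b^2}{\Delta_g^2}\,\frac{T_1}{\tau_c}. \tag{21}$$

For the first inequality, let $y$ solve $(\gamma-\mathcal Q-iL)y=\gamma g$, and put $\lambda=(g,y)$. The scalar products of this equation with $y$ and with $g$ are

$$\gamma\|y\|_2^2+\mathcal E(y)=\gamma\lambda,\qquad\mathcal E(g,y)=\gamma(1-\lambda).$$

The first gives $\|y-\lambda g\|_2^2\le\lambda(1-\lambda)$ and $\mathcal E(y)\le\gamma\lambda(1-\lambda)$. The Cauchy–Schwarz inequality for $\mathcal E$, applied to the second, then gives $(1-\lambda)/\lambda\le\mu$. By (14),

$$a=(y,\delta_\beta)\ge\lambda a_\beta-\sqrt{\lambda(1-\lambda)}\,\|m\|_2 .$$

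Division by $\lambda$ yields the result.

For the second inequality, take matrix elements between an eigenvector of $H(s)$ and one of $H(s')$. The eigenvalues of $g$ differ only if the two energies differ by at least $\Delta_g$. Each element of $g(s)-g(s')$ is thus at most $2/\Delta_g$ times the corresponding element of $H(s)-H(s')$ in modulus. Summing the squares, with $\frac14{\rm Tr}\,I_\alpha^2=\frac54$, gives $\mathcal E(g)\le5b^2/(\Delta_g^2\tau_c)$.

For $T_{hf}=47$ mK, (21) requires $\mu>0.42$ and hence $T_1/\tau_c>9$. The two-level value is 0.7.

### D. Heat release and the fluctuation rate.

The driven nuclei pass heat continuously to the lattice, at the rate $J=\gamma(H,\delta-\delta_\beta)$ per nucleus. Write $H=-\frac12\langle\bar\Delta\rangle g+H_m$, where the brackets denote the average over $s$. Then $(g,H_m)=0$ and $\|H_m\|_2\le\sqrt5\,b/2$. We split $\delta-\delta_\beta=(\delta-\frac12\delta_\beta)-\frac12\delta_\beta$ and use (15):

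$$\big|JT_1-\tfrac12\langle\bar\Delta\rangle(a_\beta-a)\big|\le\tfrac{\sqrt5}4\,b\,\big(\|\delta_\beta\|_2+\|m\|_2\big). \tag{22}$$

The right side is 0.27 mK, while $\frac12\Delta(a_\beta-a)>1.04$ mK. So $JT_1=\frac12\Delta(a_\beta-a)$ to within 30%.

For reversals, (17) gives $(a_\beta-a)/T_1=2w\nu a$. **The unknown $T_1$ now drops out**, and to the same accuracy

$$\nu=\frac{J}{w\,a\,\Delta}. \tag{23}$$

The correction in (16) changes this by less than 27% even at $\nu=1.2\times10^8$ s⁻¹, and it is negligible at the rates found below.

We have $wa\Delta\simeq0.033$ mK. With natural Gd there are $2.9\times10^{20}$ ¹⁵⁵Gd nuclei per gram, so one reversal of every moment releases about 0.13 μJ/g. A heat release of 1 μW/g would mean $\nu\simeq8$ s⁻¹ and $T_1\simeq4$ s. A rate of $10^6$ s⁻¹ would release about 0.1 W/g.

The heat load was not reported in Ref. [3]. A ceiling of 1 mW/g, very generous for a sample at 27 mK, gives $\nu\lesssim10^4$ s⁻¹ in this model. This is four orders of magnitude below the limit obtained from the line shape.

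## IV. Gd₂Sn₂O₇

In this compound, $\Delta=13.5$ mK, $\eta=0$ and the field is 30 T ($b=1.89$ mK), perpendicular to the local axis [2]. A control measurement led Bertin et al. to allow for heating by the γ-rays, with a sample temperature of 33(2) mK. Taking $T=35$ mK, Eq. (6) gives $T_{hf}<35.4$ mK for any equilibrium dynamics. The measured value is 90(30) mK.

In the driven model, (19) gives $w\simeq0.06$. The published ratio $T_1/\tau\simeq0.85$ becomes $T_1/\tau\simeq14$.

At 33 mK we have $a_\beta\simeq0.208$ and $a\simeq0.077$, and (22) gives $JT_1>0.5$ mK per nucleus, or about 2 μJ/g. The relaxation rates in the MHz range proposed in Ref. [2] would therefore release watts per gram, and they are excluded.

## V. Summary and Discussion.

We have obtained three results for the ¹⁵⁵Gd hyperfine populations.

1. In equilibrium, they follow the lattice temperature to within the bound (6), whatever the electronic Hamiltonian. For Gd₂Mo₂O₇ at 27 mK, the allowed difference is below 0.2 mK, against the 20(8) mK reported.
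2. For an ideal powder absorber at 27 mK, no equilibrium line shape can imitate a hyperfine temperature of 32 mK or more.
3. If a driven field causes the anomaly, it must fluctuate many times per nuclear relaxation time. For reversals, the rate is fixed by the heat release through (23).

The first result holds for every model of the form (1)–(2). The second assumes a thin absorber and does not cover the Goldanskii–Karyagin anisotropy known in the Gd pyrochlores [2]. The third assumes a classical field and a single relaxation time, as did the earlier work.

The anomaly in Gd₂Mo₂O₇ thus cannot be the signature of an equilibrium spin liquid. If the populations were correctly measured, then either the absorber was warmer than the thermometer or it was not in equilibrium. In the second case, the nuclei were still cooling or were being supplied with energy.

The published data do not let us choose among these causes. If the heating to 33(2) mK found in Ref. [2] also applied in Ref. [3], the remaining excess would be less than two standard deviations, and (20) would become $T_1/\tau\simeq19$. Our results do not bear on the μSR evidence for fluctuations [4]. They also show that normal hyperfine populations, as in Gd₂Ti₂O₇ [2], are no evidence that fluctuations are quenched.

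Measuring $T_{hf}$ against source activity and waiting time, together with the heat leaving the sample, would separate the possibilities. If the nuclei prove to be driven by field reversals, the same measurement gives their rate.
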